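\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{informal}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\oS}{\overline\Sigma}
\newcommand{\oG}{\overline G}
\newcommand{\oZ}{\overline Z}
\newcommand{\oT}{\overline T}
\newcommand{\oF}{\overline F}
\newcommand{\oD}{\overline D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\law}{law}

\title{Spectral Estimators for Structured Generalized Linear Models\\ via Gaussian Comparison}
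\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang, Ji, Venkataramanan and Mondelli determined the limits of the two largest eigenvalues, and of the overlap with the signal, for spectral estimators in generalized linear models with correlated Gaussian covariates. Their proof combines approximate message passing, strong asymptotic freeness and a complex-analytic study of the edge of the bulk. We give a short proof that needs none of these. Gordon's comparison inequality and a completed square bound the second eigenvalue from above. A leave-one-out computation gives the resolvent far from the spectrum, where no stability analysis is required. Analytic continuation then yields the bulk edge, the outlier and the overlap. Weights of both signs need no separate treatment. The same argument shows that the overlap vanishes when the criticality condition fails, as those authors conjectured.
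\end{abstract}

\section{Introduction}

In a generalized linear model (GLM), an unknown vector $\beta^*\in\R^d$ is observed through
\begin{equation}\label{eq:model}
y_i=q\big(\ip{x_i}{\beta^*},\eps_i\big),\qquad 1\le i\le n,
\end{equation}
where $x_i$ are covariates, $\eps_i$ is noise and $q$ is a link function. A spectral estimator chooses a preprocessing function $\cT\colon\R\to\R$ and returns a top eigenvector of
\begin{equation}\label{eq:D}
D=\sum_{i=1}^n\cT(y_i)\,x_ix_i^\top .
\end{equation}
For isotropic Gaussian covariates and $n$ proportional to $d$, its performance was found in \cite{LuLi,MM}. Zhang, Ji, Venkataramanan and Mondelli \cite{ZJVM} solved the problem for covariates $x_i\sim\cN(0,\Sigma/n)$ with general $\Sigma$. Three features make this case hard: the weights $\cT(y_i)$ depend on the covariates, they may have both signs, and the covariates are not rotationally invariant.

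The proof in \cite{ZJVM} has two parts. The outlier and the overlap come from an approximate message passing (AMP) algorithm that imitates power iteration. This requires state evolution for non-separable denoisers \cite{GB}, an analysis of its fixed points, and control of the accumulated errors. The second eigenvalue comes from the limiting spectrum of a decoupled matrix, a strong asymptotic freeness theorem \cite{FSW}, and an extension of the support analysis of \cite{CH} to signed weights. The purpose of this paper is to replace both parts by a short direct argument.

\subsection{Main results}

We prove the main theorem of \cite{ZJVM}, together with its converse.

\begin{informal}[Informal version of Theorems \ref{thm:main} and \ref{thm:sub}]
Let $n/d\to\delta\in(0,\infty)$. There are explicit functions $\psi,\varphi$ of one real variable such that the following holds, with $a^\circ$ the largest critical point of $\psi$.
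\begin{enumerate}
\item The second eigenvalue of $D$ tends to $\psi(a^\circ)$.
\item If $\psi(a^*)=\varphi(a^*)$ for some $a^*>a^\circ$, then the top eigenvalue tends to $\psi(a^*)>\psi(a^\circ)$, and the overlap of the top eigenvector with $\beta^*$ tends to an explicit $\eta>0$.
\item Otherwise the top eigenvalue tends to $\psi(a^\circ)$ and the overlap tends to $0$.
\end{enumerate}
\end{informal}

The last item is conjectured in \cite{ZJVM}. The proof uses no result of \cite{ZJVM} and no limit theorem of random matrix theory. Its external inputs are Gordon's inequality, standard moment and tail bounds, and the law of large numbers.

\subsection{Technical ideas}

We combine two estimates, and use each only where it is easy to prove.

The first is an \emph{upper bound on the second eigenvalue}. For $v$ orthogonal to $\Sigma\beta^*$, the variables $\ip{x_i}{v}$ are independent of the weights, so Gordon's inequality applies on this hyperplane. We apply it to the graph of the design matrix. The weights then enter only through the index set, and their signs are irrelevant. One completed square gives the bound $\psi(a)$ for every admissible $a$.

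The second is a \emph{formula for the resolvent $(z-D)^{-1}$ when $\operatorname{Im}z$ is a large constant}. There all denominators are bounded away from zero. The formula gives the Stieltjes transforms of the limiting spectral measures at $z=\psi(a)$, for large $a$.

The upper bound lets us continue these identities down to $a=a^\circ$, and two singularities finish the proof. One transform equals $1/a$, which is impossible across a critical point of $\psi$; hence the bulk reaches $\psi(a^\circ)$. The other has a pole at $a^*$, and only the top eigenvalue can produce it. The position of the pole gives the outlier, and its residue gives the squared overlap.

\subsection{Related work}

\paragraph{Spectral methods.}
We know of no proof of Theorem \ref{thm:main} in its full generality other than that of \cite{ZJVM}. The AMP approach was later adapted to orthogonally invariant designs, for a restricted class of preprocessing functions \cite{ZJVM26}. Bousseyroux and Potters \cite{BP} compute the overlap for noiseless phase retrieval and two models of $\Sigma$ by Schur complements. Multi-index models with isotropic covariates are treated in \cite{KZM,KMP}. In \cite{KMP} the edge is controlled for signed matrix weights, through a linearization, a comparison with a free operator, and an argument going back to Lehner \cite{Lehner}; see also \cite{MS}. Bounding $\lambda_2(D)$ by restriction to a hyperplane is an idea already present in \cite{LuLi,ZJVM}.

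\paragraph{Gaussian comparison.}
The use of Gordon's inequality \cite{Gordon} for extreme singular values is classical \cite{DS}. It has been applied to anisotropic sample covariance matrices by Han \cite{Han} and to isotropic spectral initialization by Stojnic \cite{Stojnic}. Collins and Yamagishi \cite{CY} obtain Lehner-type edge bounds from the Sudakov--Fernique inequality. The auxiliary scalar Gaussian in Lemma \ref{lem:upper} is handled as in \cite{TOH}.

\paragraph{Random matrix theory.}
Liao and Mahoney \cite{LM} found a deterministic equivalent for the resolvent of matrices such as $D$, and used it to describe possible outliers. Our Lemma \ref{lem:res} is an easy case of such an equivalent, proved by the usual leave-one-out method \cite{BS,LC}. Reading outliers and overlaps from the atoms of a spectral measure is the approach of Noiry \cite{Noiry}. The link between spectral edges and critical points of an inverse Stieltjes transform is that of Silverstein and Choi \cite{SC}. Our contribution is to combine these ideas so that no resolvent estimate near the spectrum, and no description of the limiting support, is needed as an input.

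\section{Preliminaries}

Limits are taken as $d\to\infty$. We write $\|\cdot\|$ for the Euclidean and operator norms, $\lambda_1(D)\ge\dots\ge\lambda_d(D)$ for the eigenvalues of $D$, and $v_1,\dots,v_d$ for corresponding orthonormal eigenvectors.

\subsection{Generalized linear models with general Gaussian designs}

Let $X\in\R^{n\times d}$ have rows $x_i^\top$. The link $q$ in \eqref{eq:model} is measurable, and we assume the following.
\begin{enumerate}[label=(A\arabic*)]
\item The coordinates of $\beta^*$ are the first $d$ terms of an i.i.d.\ sequence with mean $0$ and variance $1$.
\item The $x_i$ are i.i.d.\ $\cN(0,\Sigma/n)$ and independent of $\beta^*$. The matrix $\Sigma$ is deterministic and positive definite, with $\|\Sigma\|$ bounded in $d$. Its empirical spectral distribution converges weakly to the law of a variable $\oS$ with compact support in $(0,\infty)$. The largest distance from an eigenvalue of $\Sigma$ to $\supp\oS$ tends to $0$.
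\item The noise $\eps$ is independent of $(\beta^*,X)$. Its entries are i.i.d.\ with law $P_\eps$ or, more generally, are such that \eqref{eq:noise} below holds.
\item $n/d\to\delta\in(0,\infty)$.
\end{enumerate}

\subsection{Spectral estimator}

Put $g_i=\ip{x_i}{\beta^*}$, $t_i=\cT(y_i)$ and $T=\diag(t_i)$, so that $D=X^\top TX$. The estimator is $v_1$. Let $\sigma=\E\oS$, take $(\oZ,\overline\eps)\sim\cN(0,1)\otimes P_\eps$, and set
\[
\oG=\sqrt{\sigma/\delta}\;\oZ,\qquad \oT=\cT\big(q(\oG,\overline\eps)\big),\qquad
\tau=\sup\supp\oT,\qquad \oF_a=\frac{\oT}{a-\oT}\quad(a>\tau).
\]
\begin{enumerate}[label=(A\arabic*),start=5]
\item $\cT$ is measurable and bounded, and $\tau>0$.
\item For each $x\ne0$, $\E[\oS/(\gamma-x\oS)]\to\infty$ as $\gamma$ decreases to $\max_{s\in\supp\oS}xs$.
\item $\E[\oF_a]\to\infty$ and $\E[\oG^2\oF_a]\to\infty$ as $a\downarrow\tau$.
\end{enumerate}
The property required of the noise is that, almost surely,
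\begin{equation}\label{eq:noise}
\frac1n\sum_{i=1}^n\delta_{(g_i,t_i)}\Rightarrow\law(\oG,\oT),\qquad \limsup_{d\to\infty}\max_{i\le n}t_i\le\tau .
\end{equation}
It is automatic for i.i.d.\ noise (Lemma \ref{lem:lln}).

This is the setting of \cite{ZJVM}, without its pseudo-Lipschitz condition on $\cT$ and without two further limits in its version of (A6). We have made two conventions explicit. First, (A1) fixes a coupling across dimensions, as an almost sure statement requires.

Second, \cite{ZJVM} introduces the noise as i.i.d., and later asks only that its empirical law converge in probability. Its proof uses both parts of \eqref{eq:noise}, so for general noise they belong to the hypothesis. The first part follows from convergence of the empirical law when $\cT\circ q$ is continuous almost everywhere (Lemma \ref{lem:lln}). The second cannot be omitted: two exceptional noise values can make $t_1,t_2$ large, and so create two outliers, without changing $P_\eps$. If \eqref{eq:noise} holds only in probability, all our conclusions hold in probability, by passing to subsequences along which it holds almost surely.

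\section{Main results}

For $a>\tau$, define
\[
c(a)=\E[\oF_a],\qquad \kappa(a)=\E[(\oZ^2-1)\oF_a].
\]
By (A6) and monotonicity, there is a unique $\gamma(a)>\max_{s\in\supp\oS}c(a)s$ such that
\begin{equation}\label{eq:gamma}
\E\bigg[\frac{\oS}{\gamma(a)-c(a)\oS}\bigg]=\delta .
\end{equation}
We often omit the argument $a$, and we abbreviate
\[
M_{j,k}=\E\bigg[\frac{\oS^j}{(\gamma-c\oS)^k}\bigg],\qquad\text{so that } M_{1,1}=\delta .
\]
The functions of \cite{ZJVM} are then
\begin{gather*}
\psi(a)=a\gamma(a),\qquad \varphi(a)=\frac a\sigma\,\E[\oG^2\oF_a]\,M_{2,1},\\
w_1(a)=\frac{\E[(\oZ^2-1)\oF_a^2]\,M_{2,1}^2}{\delta\sigma}+\frac{\E[\oF_a^2]\,M_{3,2}}{\delta},\qquad
w_2(a)=\frac{\E[\oF_a^2]\,M_{2,2}}{\delta}.
\end{gather*}
Let $a^\circ$ be the largest critical point of $\psi$, let $\zeta(a)=\psi(\max\{a,a^\circ\})$, and let $a^*$ be the largest solution of $\zeta(a)=\varphi(a)$. Both exist by Lemma \ref{lem:scalar}. Finally, set $\lambda_1=\zeta(a^*)$, $\lambda_2=\zeta(a^\circ)$ and, when $a^*>a^\circ$,
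\begin{equation}\label{eq:eta}
\eta=\bigg(\frac{(1-w_2)M_{1,1}^2}{(1-w_2)M_{2,2}+w_1M_{1,2}}\bigg)^{1/2}\quad\text{evaluated at }a=a^* .
\end{equation}

\begin{theorem}[Eigenvalues and overlap; {\cite[Theorem 3.1]{ZJVM}}]\label{thm:main}
Assume (A1)--(A7) and $a^*>a^\circ$. Then $\lambda_1>\lambda_2$, $\eta>0$, and almost surely
\[
\lambda_1(D)\to\lambda_1,\qquad \lambda_2(D)\to\lambda_2,\qquad \frac{|\ip{v_1}{\beta^*}|}{\|\beta^*\|}\to\eta .
\]
\end{theorem}

In \cite{ZJVM}, the first and third limits are stated in probability.

\begin{theorem}[At and below the threshold]\label{thm:sub}
Assume (A1)--(A7) and $a^*\le a^\circ$. Then almost surely $\lambda_1(D)\to\lambda_2$, $\lambda_2(D)\to\lambda_2$ and $\ip{v_1}{\beta^*}/\|\beta^*\|\to0$.
\end{theorem}

\begin{remark}[A shorter formula for the overlap]
The proof gives $\eta^2=\delta\kappa\psi'/(\psi'-\varphi')$ at $a^*$. When $\Sigma=I_d$ we have $\delta\kappa(a^*)=1$, and this is the formula of \cite{LuLi,MM}.
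\end{remark}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:sub}}

\subsection{Overview of the argument}

Section \ref{sec:upper} bounds $\lambda_2(D)$ from above. Section \ref{sec:res} computes the resolvent far from the spectrum. Section \ref{sec:end} combines the two. The first lemma collects the calculus that we need; it is proved in Appendix \ref{app:scalar}.

\begin{lemma}[The scalar functions]\label{lem:scalar}
The functions $c,\kappa,\gamma,M_{j,k},\psi,\varphi$ are real-analytic on $(\tau,\infty)$, and
\begin{equation}\label{eq:ids}
\delta(\psi-\varphi)=a(\sigma-\kappa M_{2,1}),\qquad \psi'=\frac{\delta(1-w_2)}{M_{1,2}} .
\end{equation}
The points $a^\circ$ and $a^*$ exist, $\psi'>0$ on $(a^\circ,\infty)$, and both $\psi$ and $\psi-\varphi$ tend to $\infty$ as $a\to\infty$. At every zero of $\psi-\varphi$ we have $\kappa>0$, $w_1>0$ and
\begin{equation}\label{eq:slope}
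\delta(\psi'-\varphi')=\kappa\,(\delta w_1+\psi'M_{2,2}).
\end{equation}
\end{lemma}

Fix a constant $K\ge1$ that bounds $|\cT|$, $\|\Sigma\|$ and $d/n$. Almost surely $\beta^*\neq0$ for large $d$, and we put $b=\beta^*/\|\beta^*\|$. We use three standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item If $x$ has i.i.d.\ centered entries, Gaussian or bounded, and $A$ is a fixed complex matrix, then $\|x^\top Ax-\E x^\top Ax\|_{L^4}\le C\|A\|_{\mathrm F}$. Here $C$ depends only on the law of the entries \cite[Lemma B.26]{BS}.
\item Martingale differences satisfy $\|\sum_i\Delta_i\|_{L^4}^2\le C\sum_i\|\Delta_i\|_{L^4}^2$. This is Burkholder's inequality \cite[Lemma 2.12]{BS} followed by Minkowski's.
\item $\Prob(\|X\Sigma^{-1/2}\|>2+\sqrt{d/n})\le e^{-n/2}$ \cite[Theorem II.13]{DS}. Hence $\|D\|$ is almost surely bounded in $d$.
\end{enumerate}

\subsection{Upper bound on the second eigenvalue}\label{sec:upper}

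\begin{proposition}[Gordon's inequality]\label{prop:gordon}
Let $\mathcal I,\mathcal J$ be compact metric spaces, and let $h$ be a continuous function on $\mathcal I\times\mathcal J$. Let $A,B$ be centered Gaussian processes on $\mathcal I\times\mathcal J$ with continuous paths. Suppose that $\E[A_{s,u}A_{s',u'}]\ge\E[B_{s,u}B_{s',u'}]$ for all indices, with equality when $s=s'$. Then
\[
\Prob\Big(\min_{\mathcal I}\max_{\mathcal J}\,(A+h)\le0\Big)\le\Prob\Big(\min_{\mathcal I}\max_{\mathcal J}\,(B+h)\le0\Big).
\]
\end{proposition}

For finite index sets, \cite[Theorem 1.1]{Gordon} says that the first min-max is stochastically larger than the second. This order passes to the limit along finer and finer nets.

Let $H$ be the hyperplane orthogonal to $\Sigma b$, and let
\[
\Lambda=\max\{v^\top Dv: v\in H,\ \|v\|=1\}.
\]
By the Courant--Fischer theorem, $\lambda_2(D)\le\Lambda$.

\begin{lemma}\label{lem:upper}
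For every $a>\tau$, almost surely $\limsup\Lambda\le\psi(a)$.
\end{lemma}

\begin{proof}
Fix $\lambda>\psi(a)$ and a small $\varsigma>0$. Put $F=\diag\big(t_i/(a-t_i)\big)$ and $\Gamma=\gamma I_d-c\Sigma$. By (A2) and \eqref{eq:gamma}, for large $d$ the matrix $\Gamma$ is positive definite with bounded inverse, and $\frac1n\tr(\Sigma\Gamma^{-1})\to1$. By \eqref{eq:noise}, almost surely for all large $d$,
\begin{equation}\label{eq:good}
\max_it_i\le\frac{a+\tau}2,\qquad \frac1n\tr F\le c+\varsigma .
\end{equation}
Condition on $\beta^*$, $\eps$ and $(g_i)$, which determine $T$ and $H$. By the Borel--Cantelli lemma, it suffices to show that the conditional probability of $\Lambda\ge\lambda$ is $O(n^{-2})$, uniformly on the event \eqref{eq:good}. For $v\in H$, the Gaussian variable $\ip{x_i}{v}$ is uncorrelated with $g_i$. Thus conditioning on $(g_i)$ does not change the law of $(Xv)_{v\in H}$.

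\emph{Comparison.} For $L>0$, let $\mathcal J$ be the unit sphere of $\R^n$ and let
\[
\mathcal I=\{(v,\theta)\in H\times\R^n:\ \|v\|=1,\ \|\theta\|\le L,\ \theta^\top T\theta\ge\lambda\}.
\]
The event $\{\Lambda\ge\lambda\}$ is the increasing union over $L$ of the events $\mathcal E_L=\{(v,Xv)\in\mathcal I\text{ for some }v\}$. We may assume that $\mathcal I$ is nonempty. Take $\xi_0\sim\cN(0,1/n)$, $\xi\sim\cN(0,\Sigma/n)$ and $\chi\sim\cN(0,I_n/n)$, independent of each other and of the model. With $\|v\|_\Sigma^2=v^\top\Sigma v$, define on $\mathcal I\times\mathcal J$
\[
A=\ip{u}{Xv}+\xi_0\|v\|_\Sigma,\qquad B=\|v\|_\Sigma\ip{u}{\chi}+\ip{\xi}{v},\qquad h=-\ip u\theta .
\]
At two indices $((v,\theta),u)$ and $((v',\theta'),u')$, the covariance of $A$ exceeds that of $B$ by
\[
\tfrac1n\big(1-\ip{u}{u'}\big)\big(\|v\|_\Sigma\|v'\|_\Sigma-v^\top\Sigma v'\big)\ge0,
\]
which vanishes when $v=v'$. On $\mathcal E_L\cap\{\xi_0\le0\}$ we have $\min\max(A+h)\le0$. Also $\max_u(B+h)=\big\|\theta-\|v\|_\Sigma\chi\big\|+\ip\xi v$. Proposition \ref{prop:gordon} therefore gives
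\begin{equation}\label{eq:compare}
\Prob(\mathcal E_L)\le2\,\Prob\Big(\big\|\theta-\|v\|_\Sigma\chi\big\|\le|\ip\xi v|\text{ for some }(v,\theta)\in\mathcal I\Big).
\end{equation}

\emph{Completing the square.} For real $\theta_i,x$ and any $t_i<a$, of either sign,
\[
\frac{at_i}{a-t_i}\,x^2+a(\theta_i-x)^2-t_i\theta_i^2=\frac{\big((a-t_i)\theta_i-ax\big)^2}{a-t_i}\ge0 .
\]
Take $x=\|v\|_\Sigma\chi_i$ and sum over $i$. Any pair $(v,\theta)$ as in \eqref{eq:compare} then satisfies
\[
\frac\lambda a\le\frac{\theta^\top T\theta}a\le(\chi^\top F\chi)\,v^\top\Sigma v+\ip\xi v^2
\le(\chi^\top F\chi)\,v^\top\Sigma v+(\xi^\top\Gamma^{-1}\xi)\,v^\top\Gamma v,
\]
the last step by Cauchy--Schwarz. By (F1), outside an event of probability $O(n^{-2})$ that does not depend on $L$, we have $\chi^\top F\chi\le c+2\varsigma$ and $\xi^\top\Gamma^{-1}\xi\le1+2\varsigma$. Since $c\Sigma+\Gamma=\gamma I_d$, the last display then gives
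\[
\lambda\le\psi(a)+2a\varsigma\big(\|\Sigma\|+\|\Gamma\|\big),
\]
which is false for small $\varsigma$. So \eqref{eq:compare} is $O(n^{-2})$ uniformly in $L$, and we let $L\to\infty$.
\end{proof}

\subsection{The resolvent far from the spectrum}\label{sec:res}

Let $\E'$ denote expectation conditional on $(\beta^*,\eps)$. Under this conditioning the pairs $(x_i,t_i)$ are independent. Fix $z$ with $\operatorname{Im}z\ge16K^3$, and define
\[
R=(z-D)^{-1},\qquad m_d=\frac1n\E'\tr(\Sigma R),\qquad f(t)=\frac t{1-m_dt},\qquad
\oD=\sum_{i=1}^n\E'\big[f(t_i)\,x_ix_i^\top\big].
\]
Since $\|R\|\le1/\operatorname{Im}z$, we have $|m_d|\le1/(2K)$ and $|f(t_i)|\le2K$. Each term of $\oD$ thus has norm at most $2K^2/n$, and $\|(z-\oD)^{-1}\|\le1$.

\begin{lemma}\label{lem:res}
Let $u,v\in\R^d$ depend only on $(\beta^*,\eps)$ and have norm at most $K$. Then
\[
\E'\big|u^\top\big(R-(z-\oD)^{-1}\big)v\big|^4\le C(K)\,n^{-2}.
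\]
\end{lemma}

\begin{proof}
All $L^p$ norms refer to $\E'$, and all bounds are uniform in $u,v,i$. Let $R_i=(z-D+t_ix_ix_i^\top)^{-1}$, which is independent of $(x_i,t_i)$ and has norm at most $1$. Let $\rho_i=1+t_ix_i^\top Rx_i$. The resolvent identity $R-R_i=t_iR_ix_ix_i^\top R$ and the symmetry of $R,R_i$ give
\begin{equation}\label{eq:loo}
Rx_i=\rho_iR_ix_i,\qquad R-R_i=t_i\rho_iR_ix_ix_i^\top R_i,\qquad \rho_i\,(1-t_ix_i^\top R_ix_i)=1 .
\end{equation}
For every fixed $p$, the variable $|\rho_i|\le1+K\|x_i\|^2$ is $O(1)$ in $L^p$. The Gaussian linear forms $u^\top R_ix_i$ and $x_i^\top v$ are $O(n^{-1/2})$ in $L^p$.

\emph{Fluctuations.} By \eqref{eq:loo} and H\"older's inequality,
\begin{equation}\label{eq:one}
\|u^\top(R-R_i)v\|_{L^4}=O(n^{-1}).
\end{equation}
Reveal $x_1,\dots,x_n$ in turn. The $i$th martingale difference of $u^\top Rv$ equals that of $u^\top(R-R_i)v$, because $R_i$ does not involve $x_i$. So (F2) gives
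\begin{equation}\label{eq:fluct}
\|u^\top(R-\E'R)v\|_{L^4}=O(n^{-1/2}).
\end{equation}

\emph{Mean.} Averaging \eqref{eq:one} and \eqref{eq:fluct} over an eigenbasis of $\Sigma$ shows that $\frac1n\tr(\Sigma R_i)-m_d$ is $O(n^{-1/2})$ in $L^4$. By (F1), so is $x_i^\top R_ix_i-m_d$. The last identity in \eqref{eq:loo} now gives
\[
t_i\rho_i-f(t_i)=f(t_i)\,t_i\rho_i\,(x_i^\top R_ix_i-m_d)=O(n^{-1/2})\quad\text{in }L^2 .
\]
We have $zR-I_d=RD=\sum_it_i\rho_iR_ix_ix_i^\top$, and $u^\top R_ix_ix_i^\top v$ is $O(n^{-1})$ in $L^2$. Therefore
\[
u^\top(z\E'R-I_d)v=\sum_{i=1}^nu^\top\E'[R_i]\;\E'\big[f(t_i)x_ix_i^\top\big]v+O(n^{-1/2})
=u^\top\E'[R]\,\oD v+O(n^{-1/2}).
\]
The last step uses $\|\E'R_i-\E'R\|=O(n^{-1})$, which follows from \eqref{eq:one}. Thus $\|\E'[R](z-\oD)-I_d\|=O(n^{-1/2})$. Multiply on the right by $(z-\oD)^{-1}$ and add \eqref{eq:fluct}.
\end{proof}

We apply the lemma to the spectral measures
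\[
\mu_d=\frac1n\sum_{k=1}^d(v_k^\top\Sigma v_k)\,\delta_{\lambda_k(D)},\qquad
\nu_{j,d}=\sum_{k=1}^d\ip{v_k}{\Sigma^jb}^2\,\delta_{\lambda_k(D)}\quad(j=0,1).
\]
The case $j=1$ is needed only for Theorem \ref{thm:sub}. With $S_\mu(z)=\int(z-x)^{-1}\mu(dx)$, we have $S_{\mu_d}(z)=\frac1n\tr(\Sigma R)$ and $S_{\nu_{j,d}}(z)=b^\top\Sigma^jR\,\Sigma^jb$.

\begin{lemma}\label{lem:limit}
Almost surely, the following holds. If $(\mu_d,\nu_{0,d},\nu_{1,d})$ converges weakly to $(\mu,\nu_0,\nu_1)$ along a subsequence, then for all sufficiently large $a$,
\begin{equation}\label{eq:key}
S_\mu(\psi(a))=\frac1a,\qquad
S_{\nu_j}(\psi(a))=\frac{M_{2j,1}}a+\frac{\kappa\,M_{j+1,1}^2}{\delta\,(\psi-\varphi)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma_d=b^\top\Sigma b$ and $Z_i=\sqrt{n/\sigma_d}\,\ip{x_i}b$. Given $(\beta^*,\eps)$, the variable $Z_i$ is standard Gaussian and determines $t_i$, and the centered vector $x_i-Z_i\Sigma b/\sqrt{n\sigma_d}$ is independent of $Z_i$. Hence
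\[
\oD=c_d\Sigma+\frac{\kappa_d}{\sigma_d}\,\Sigma bb^\top\Sigma,\qquad
c_d=\frac1n\sum_i\E'f(t_i),\qquad \kappa_d=\frac1n\sum_i\E'\big[(Z_i^2-1)f(t_i)\big].
\]
With $Q=(z-c_d\Sigma)^{-1}$, the Sherman--Morrison formula gives
\begin{equation}\label{eq:SM}
(z-\oD)^{-1}=Q+\frac{\kappa_d\,Q\Sigma bb^\top\Sigma Q}{\sigma_d-\kappa_d\,b^\top\Sigma Q\Sigma b}.
\end{equation}
Here $\|Q\|\le2/|z|$ and $|\kappa_d|\le4K$, so the denominator has modulus at least $\sigma_d/2$.

By Lemma \ref{lem:res} and Borel--Cantelli, replacing $R$ by $(z-\oD)^{-1}$ in $S_{\mu_d}(z)$, $m_d$ and $S_{\nu_{j,d}}(z)$ causes errors that tend to zero almost surely. This holds simultaneously for all $z\in\mathrm i\mathbb Q$ with $\operatorname{Im}z\ge16K^3$. Fix such an outcome, for which (F3) and the conclusions of Lemma \ref{lem:lln} also hold. Along the subsequence, $m_d\to m:=S_\mu(z)$. By Lemma \ref{lem:lln}(c),
\[
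c_d\to\hat c=\E\bigg[\frac{\oT}{1-m\oT}\bigg],\qquad \kappa_d\to\hat\kappa=\E\bigg[\frac{(\oZ^2-1)\oT}{1-m\oT}\bigg].
\]
Put $N_j=\E[\oS^j/(z-\hat c\oS)]$. Lemma \ref{lem:lln}(a) gives $\sigma_d\to\sigma$ and $b^\top\Sigma^jQb\to N_j$. The rank-one term in \eqref{eq:SM} contributes $O(1/n)$ to the normalized trace. Consequently
\begin{equation}\label{eq:far}
m=\frac{N_1}\delta,\qquad S_{\nu_j}(z)=N_{2j}+\frac{\hat\kappa\,N_{j+1}^2}{\sigma-\hat\kappa N_2}.
\end{equation}

The limiting measures have compact support, and $m=O(1/|z|)$. So both sides of each identity in \eqref{eq:far} are analytic in $z$ outside a large disc. By the identity theorem, \eqref{eq:far} holds for all large real $z$.

For such $z$, the function $S_\mu$ is positive and continuous, and it tends to $0$. Hence every large $a$ equals $1/S_\mu(z)$ for some large $z$. For this pair, $\hat c=ac(a)$ and $\hat\kappa=a\kappa(a)$. Since $\hat c$ is bounded, $z/a>\max_{s\in\supp\oS}c(a)s$. The first identity in \eqref{eq:far} says that $z/a$ solves \eqref{eq:gamma}. Thus $z=\psi(a)$ and $N_j=M_{j,1}/a$. Substituting in \eqref{eq:far} and using \eqref{eq:ids} gives \eqref{eq:key}.
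\end{proof}

\subsection{Concluding the proofs}\label{sec:end}

Fix an outcome for which $\|D\|$ is bounded and the conclusions of Lemma \ref{lem:upper} (with $a=a^\circ$), Lemma \ref{lem:limit} and Lemma \ref{lem:lln} hold. By compactness, every subsequence has a further subsequence along which the three measures converge weakly and
\[
\lambda_1(D)\to\ell_1,\qquad\lambda_2(D)\to\ell_2,\qquad\ip{v_1}{\Sigma^jb}^2\to\omega_j\quad(j=0,1).
\]
It suffices to identify $\ell_1$, $\ell_2$ and $\omega_0$. Lemma \ref{lem:upper} gives $\ell_2\le\psi(a^\circ)$.

\paragraph{The second eigenvalue.}
The top eigenvalue has weight $O(1/n)$ in $\mu_d$, so $\mu$ is supported in $(-\infty,\ell_2]$. Suppose that $\ell_2<\psi(a^\circ)$. Then $a\mapsto S_\mu(\psi(a))$ is analytic on an open interval containing $[a^\circ,\infty)$. By \eqref{eq:key}, it equals $1/a$ on the whole interval. But its derivative at $a^\circ$ is zero, because $\psi'(a^\circ)=0$. This contradiction shows that $\ell_2=\psi(a^\circ)=\lambda_2$, in both theorems.

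\paragraph{The top eigenpair.}
Separating the term $k=1$, we can write $\nu_j=\omega_j\delta_{\ell_1}+\tilde\nu_j$, where $\tilde\nu_j$ is a nonnegative measure on $(-\infty,\psi(a^\circ)]$. The function $S_{\tilde\nu_j}(\psi(a))$ is analytic for $a>a^\circ$. So \eqref{eq:key} extends to an identity of meromorphic functions on $(a^\circ,\infty)$:
\begin{equation}\label{eq:mero}
\frac{\omega_j}{\psi(a)-\ell_1}+S_{\tilde\nu_j}(\psi(a))=\frac{M_{2j,1}}a+\frac{\kappa\,M_{j+1,1}^2}{\delta\,(\psi-\varphi)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $a^*>a^\circ$, we have $\psi(a^*)=\varphi(a^*)$ and $\psi'(a^*)>0$, and also $\lambda_1=\psi(a^*)>\lambda_2$. Take $j=0$ in \eqref{eq:mero} and recall that $M_{1,1}=\delta$. By Lemma \ref{lem:scalar}, the right side has a simple pole at $a^*$, with positive residue $\delta\kappa/(\psi'-\varphi')$. On the left, only the first term can have a pole. Hence $\ell_1=\psi(a^*)=\lambda_1$. Comparing residues, and then using \eqref{eq:slope} and \eqref{eq:ids}, we obtain
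\[
0<\omega_0=\frac{\delta\kappa\psi'}{\psi'-\varphi'}=\frac{\delta^2\psi'}{\delta w_1+\psi'M_{2,2}}
=\frac{\delta^2(1-w_2)}{w_1M_{1,2}+(1-w_2)M_{2,2}}=\eta^2,
\]
with all functions evaluated at $a^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
Now $\psi-\varphi$ has no zero in $(a^\circ,\infty)$, so the right side of \eqref{eq:mero} has no pole there. Suppose that $\ell_1>\psi(a^\circ)$. Then $\ell_1=\psi(a)$ for some $a>a^\circ$, which forces $\omega_1=0$. Since $\|\Sigma b\|\ge b^\top\Sigma b\to\sigma>0$, the distance from $v_1$ to $H$ tends to zero. As $\|D\|$ is bounded, $\lambda_1(D)\le\Lambda+o(1)$, contradicting Lemma \ref{lem:upper}. Thus $\ell_1=\psi(a^\circ)$.

Take $j=0$ in \eqref{eq:mero} and let $a\downarrow a^\circ$. By \eqref{eq:slope}, $\psi-\varphi$ has at most a simple zero at $a^\circ$, so the right side is $O(1/(a-a^\circ))$. The left side is at least $\omega_0/(\psi(a)-\psi(a^\circ))$, and $\psi(a)-\psi(a^\circ)=O((a-a^\circ)^2)$. Hence $\omega_0=0$.
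\end{proof}

\section{Discussion}

\paragraph{A variational formula for the edge.}
Lemma \ref{lem:upper} holds for every $a>\tau$, and it is attained at $a^\circ$. So $\lambda_2=\min_{a>\tau}\psi(a)$, a scalar formula of the type studied in \cite{Lehner,MS,KMP}. In our proof the variable $a$ is the free parameter in a completed square.

\paragraph{Scope of the method.}
The prior enters only through Lemma \ref{lem:lln}(a), so the proof also covers a signal drawn uniformly from the sphere of radius $\sqrt d$. Gaussianity of the design is essential in Lemma \ref{lem:upper}. Analytic continuation gives no rates of convergence. It also does not represent $v_1$ as an AMP iterate, which is what makes the method of \cite{ZJVM} useful for analyzing spectrally initialized algorithms.

\appendix

\section{Properties of the scalar functions}\label{app:scalar}

\begin{proof}[Proof of Lemma \ref{lem:scalar}]
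The functions $c$ and $\kappa$ are analytic because $\oT$ is bounded and $a>\tau$. The left side of \eqref{eq:gamma} is analytic in $(\gamma,c)$ on the open set $\{\gamma>\max_{s\in\supp\oS}cs\}$, with negative derivative in $\gamma$. The implicit function theorem shows that $\gamma$ is analytic, and hence so are the other functions.

\emph{Identities.} From $\gamma M_{1,1}-cM_{2,1}=\sigma$ and the definition of $\varphi$,
\begin{equation}\label{eq:basic}
\delta\gamma=\sigma+cM_{2,1},\qquad \delta\varphi=a(c+\kappa)M_{2,1}.
\end{equation}
This gives the first identity in \eqref{eq:ids}. Let $p=\E[\oF_a^2]$ and $r=\E[(\oZ^2-1)\oF_a^2]$. Since $\partial_a(a\oF_a)=-\oF_a^2$, we have $(ac)'=-p$ and $(a\kappa)'=-r$. Differentiating $M_{j,1}/a=\E[\oS^j/(\psi-ac\oS)]$ gives
\begin{equation}\label{eq:der}
\Big(\frac{M_{j,1}}a\Big)'=-\frac{\psi'M_{j,2}+pM_{j+1,2}}{a^2}.
\end{equation}
For $j=1$ this reads $\delta=\psi'M_{1,2}+pM_{2,2}$, which is the second identity in \eqref{eq:ids}.

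At a zero of $\psi-\varphi$, we have $\kappa=\sigma/M_{2,1}>0$. Write $\kappa M_{2,1}=(a\kappa)(M_{2,1}/a)$ and use \eqref{eq:der} with $j=2$:
\[
\delta(\psi'-\varphi')=-a(\kappa M_{2,1})'=rM_{2,1}+\kappa(\psi'M_{2,2}+pM_{3,2})
=\kappa\Big(\frac{rM_{2,1}^2}\sigma+pM_{3,2}+\psi'M_{2,2}\Big).
\]
This is \eqref{eq:slope}. Moreover,
\[
\delta w_1=\E[\oZ^2\oF_a^2]\,\frac{M_{2,1}^2}\sigma+p\Big(M_{3,2}-\frac{M_{2,1}^2}\sigma\Big)>0,
\]
because $\oT$ is not almost surely zero, and $M_{2,1}^2\le\sigma M_{3,2}$ by Cauchy--Schwarz.

\emph{Existence of $a^\circ$ and $a^*$.} By \eqref{eq:gamma}, $M_{2,1}/\delta$ lies between $\min\supp\oS$ and $\max\supp\oS$. As $a\downarrow\tau>0$, (A7) and \eqref{eq:basic} therefore give $\psi\to\infty$ and $\varphi\to\infty$. As $a\to\infty$, we have $\oF_a=O(1/a)$ uniformly, so $\gamma\to\sigma/\delta$, $\psi\to\infty$, $\varphi=O(1)$ and $w_2\to0$. Thus $\psi$ has a critical point, and $\psi'>0$ for large $a$. It follows that there is a largest critical point $a^\circ$, with $\psi'>0$ beyond it. Finally, the continuous function $\zeta-\varphi$ tends to $-\infty$ at $\tau$ and to $+\infty$ at infinity, so it has a largest zero $a^*$.
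\end{proof}

\section{Auxiliary results}

\begin{lemma}[Laws of large numbers]\label{lem:lln}
Assume (A1), (A2), (A4) and (A5), and let $\eps$ be independent of $(\beta^*,X)$.
\begin{enumerate}[label=(\alph*)]
\item Almost surely $\|\beta^*\|^2/d\to1$, and $b^\top h(\Sigma)b\to\E h(\oS)$ for every continuous $h$ on $[0,K]$.
\item If the noise is i.i.d.\ with law $P_\eps$, then \eqref{eq:noise} holds. The first part of \eqref{eq:noise} also holds if the empirical law of $\eps$ converges weakly to $P_\eps$ almost surely, and $\cT\circ q$ is almost surely continuous at $(\oG,\overline\eps)$.
\item Under \eqref{eq:noise}, almost surely, for every continuous $h$ on $[-K,K]$ and $k\in\{0,2\}$,
\[
\frac1n\sum_{i=1}^n\E'\big[Z_i^k\,h(t_i)\big]\to\E\big[\oZ^kh(\oT)\big],
\]
where $Z_i=\sqrt{n/(b^\top\Sigma b)}\,\ip{x_i}b$ and $\E'$ is expectation given $(\beta^*,\eps)$.
\end{enumerate}
\end{lemma}

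\begin{proof}
(a) Write $\beta^*=\beta'+\beta''$, where $\beta'_j$ is $\beta_j^*\mathbf 1\{|\beta_j^*|\le L\}$ minus its mean. By (F1) and Borel--Cantelli, $\frac1d\beta'^\top h(\Sigma)\beta'\to\E[\beta_1'^2]\,\E h(\oS)$. By the strong law, $\|\beta''\|^2/d\to\E[\beta_1''^2]$, which tends to $0$ as $L\to\infty$. Hence $\frac1d\beta^{*\top}h(\Sigma)\beta^*\to\E h(\oS)$. Apply this to $h=1$ and to a countable dense set of functions $h$.

(b) Given $\beta^*$, the $g_i$ are i.i.d.\ $\cN(0,s_d^2)$, where $s_d^2=\beta^{*\top}\Sigma\beta^*/n\to\sigma/\delta$ by (a). For i.i.d.\ noise, the conditional law of $(g_i,\eps_i)$ is absolutely continuous with respect to $\law(\oG,\overline\eps)$, and converges to it in total variation. The first fact gives $t_i\le\tau$ almost surely. The second gives the weak convergence in \eqref{eq:noise}, by Hoeffding's inequality and Borel--Cantelli applied to a countable convergence-determining family of bounded test functions.

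In the other case, condition on $(\beta^*,\eps)$. The empirical law of the pairs $(g_i,\eps_i)$ then has mean $\cN(0,s_d^2)\otimes\frac1n\sum_i\delta_{\eps_i}$. By the same use of Hoeffding's inequality, it converges to $\law(\oG,\overline\eps)$. Now apply the continuous mapping theorem.

(c) Since $Z_i=g_i/s_d$, the empirical law of the pairs $(Z_i,t_i)$ converges to $\law(\oZ,\oT)$. These pairs are independent given $(\beta^*,\eps)$. By Hoeffding's inequality again, the conditional mean of their empirical law has the same weak limit. The first marginal of this conditional mean is exactly $\cN(0,1)$, so the factor $Z_i^2$ is uniformly integrable, and the claim follows.
\end{proof}

\end{document}
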